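\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bp}{\mathbf{p}}

\title{\bf\Large A short proof of the $\mathbf{p}$-biased $t$-intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2026, Wu and Feng proved that if $1>p_1\ge\cdots\ge p_n>0$ and
$p_{t+2}\le\frac1{t+1}$, then a $t$-intersecting family has $\bp$-biased
measure at most $p_1\cdots p_t$, and that only $t$-stars can attain this bound
when $p_{t+2}<\frac1{t+1}$. The case $t=1$ gives the bound conjectured by Suda,
Tanaka and Tokushige. We give a short, self-contained proof of the full theorem,
with no shifting, generating sets or induction. A termwise comparison of
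measures reduces it to equal probabilities. That case follows from Parseval's
identity and the fact that $(1-z)^{-1}(1+rz)^{-t}$ has nonnegative Taylor
coefficients for $0<r\le 1/t$.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$, and let $t$ be a positive
integer. A family $\A\subseteq2^{[n]}$ is \textit{$t$-intersecting} if any two
of its members, distinct or not, share at least $t$ elements. The basic example
is the \textit{$t$-star} $\mathcal S_T=\{A\subseteq[n]:T\subseteq A\}$, where
$|T|=t$. A vector $\bp=(p_1,\dots,p_n)\in(0,1)^n$ defines the
\textit{$\bp$-biased measure}
\[
\mu_{\bp}(\A)=\sum_{A\in\A}\ \prod_{i\in A}p_i\prod_{i\in[n]\setminus A}(1-p_i),
\]
which is written $\mu_p$ when every $p_i$ equals $p$. In particular,
$\mu_{\bp}(\mathcal S_T)=\prod_{i\in T}p_i$.

The question of when $t$-stars are the largest $t$-intersecting families goes
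back to Erd\H{o}s, Ko and Rado \cite{EKR}. For families of $k$-sets, the exact
range was found by Wilson \cite{Wil}, and Ahlswede and Khachatrian \cite{AK}
determined the maximum for all parameters. The measure analogue states that
$\mu_p(\A)\le p^t$ for $p\le\frac1{t+1}$. Friedgut \cite{Fri} proved it
spectrally, together with uniqueness and stability for $p<\frac1{t+1}$, and
Filmus \cite{Fil} treated all $p$. For unequal probabilities
$p_1\ge\cdots\ge p_n$ and $t=1$, Fishburn, Frankl, Freed, Lagarias and Odlyzko
\cite{FFFLO} obtained $\mu_{\bp}(\A)\le p_1$ when $p_2\le\frac12$. Suda, Tanaka
and Tokushige \cite{STT} conjectured that $p_3\le\frac12$ is enough, and
Tokushige \cite{Tok} verified this under further restrictions on $\bp$. Wu and
Feng then established the bound for every $t$.

\begin{theorem}[Wu--Feng \cite{WF}]\label{main}
Let $t\ge1$ and $1>p_1\ge\cdots\ge p_n>0$, with $p_{t+2}\le\frac1{t+1}$. Every
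$t$-intersecting family $\A\subseteq2^{[n]}$ satisfies
\[
\mu_{\bp}(\A)\le\prod_{i=1}^t p_i .
\]
If $p_{t+2}<\frac1{t+1}$, then equality holds exactly when $\A=\mathcal S_T$ for
a $t$-set $T$ with $\prod_{i\in T}p_i=\prod_{i=1}^tp_i$.
\end{theorem}

The hypothesis presupposes $n\ge t+2$. If it is read as vacuous for
$t\le n\le t+1$, that case follows by appending two coordinates of very small
probability on which the family does not depend.

The proof in \cite{WF}, the only earlier one we know, shifts the family and then
shortens its generating sets one coordinate at a time, by the method of
\cite{AK,Fil}. It needs two exchange constructions, chosen according to parity,
and the shifts must be undone in the equality case. The later
cross $t$-intersecting theorem of \cite{WF3}, which concerns measures with equal
coordinate probabilities, also rests on generating sets.

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. It
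has two steps. First, the squared Fourier coefficients of a $t$-intersecting
family under $\mu_p$ form a polynomial with a root of multiplicity at least $t$
at $-p/(1-p)$, and an elementary inequality for such polynomials gives
$\mu_p(\A)\le p^t$. Second, $\mu_{\bp}$ is compared directly with $\mu_p$ for
$p=p_{t+2}$. No earlier intersection theorem is used.

Both steps have antecedents. The first follows the spectral approach of Friedgut
\cite{Fri} (see also \cite{FilT}). Lemma \ref{root} is a scalar form of his idea
of encoding $t$-intersection by matrices over $\mathbb R[X]/(X^t)$, and
Proposition \ref{equal} is his theorem. Here the construction of the matrix and
the estimates of its eigenvalues are replaced by Lemma \ref{poly}, which uses
the standard device of reading off positivity from the logarithm of a power
series. The second step refines a lemma of Wu and Feng \cite[Section 4]{WF} that
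compares $\mu_{\bp}$ with $\mu_{p_{t+1}}$, and so applies only when
$p_{t+1}\le\frac1{t+1}$. Conditioning on the coordinates of large probability is
also used in \cite{WF2}, for $r$-wise intersecting families. We have not found
Lemma \ref{poly} or Lemma \ref{compare} in the literature.

Section \ref{prelim} fixes notation and proves two lemmas on polynomials.
Theorem \ref{main} is proved in Section \ref{proof}, and Section \ref{remarks}
discusses the threshold.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

A family is \textit{monotone} if it is closed under taking supersets. The
\textit{up-set} $\langle\A\rangle$ consists of all subsets of $[n]$ that contain
a member of $\A$. It is monotone, and it is $t$-intersecting whenever $\A$ is.
The measure of a monotone family is nondecreasing in each $p_j$, since switching
coordinate $j$ from absent to present never takes a set out of the family. Every
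set has positive measure, so two nested families of the same measure coincide.

\subsection{Fourier expansion}

Fix $p\in(0,1)$ and put $r=p/(1-p)$. For $i\in[n]$ and $S,A\subseteq[n]$, let
\[
\chi_i(A)=\begin{cases}r^{-1/2},&i\in A,\\ -r^{1/2},&i\notin A,\end{cases}
\qquad\qquad \chi_S=\prod_{i\in S}\chi_i .
\]
Under $\mu_p$ the $\chi_i$ are independent, with mean $0$ and variance $1$.
Hence the $2^n$ functions $\chi_S$ form an orthonormal basis of $L^2(\mu_p)$.
The indicator function $f$ of a family $\A$ therefore expands as
\[
f=\sum_{S\subseteq[n]}\hat f(S)\chi_S,\qquad
\hat f(S)=\sum_{A\in\A}\mu_p(A)\chi_S(A).
\]
We use the \textit{noise stability polynomial} of $f$ (see \cite{OD}),
\[
P_{\A}(z)=\sum_{S\subseteq[n]}\hat f(S)^2z^{|S|}.
\]
Its coefficients are nonnegative. Since $\hat f(\emptyset)=\mu_p(\A)$, and by
Parseval's identity and $f^2=f$,
\begin{equation}\label{values}
P_{\A}(0)=\mu_p(\A)^2,\qquad P_{\A}(1)=\mu_p(\A).
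\end{equation}

\begin{lemma}\label{root}
If $\A$ is $t$-intersecting, then $(z+r)^t$ divides $P_{\A}(z)$.
\end{lemma}

\begin{proof}
Expanding the squares and summing over $S$ gives
\[
P_{\A}(z)=\sum_{A,B\in\A}\mu_p(A)\mu_p(B)\prod_{i=1}^n\bigl(1+\chi_i(A)\chi_i(B)z\bigr).
\]
Each $i\in A\cap B$ contributes the factor $1+z/r$, and $|A\cap B|\ge t$.
\end{proof}

\subsection{Polynomials with nonnegative coefficients}

\begin{lemma}\label{poly}
Let $0<r\le1/t$, and let $Q$ be a real polynomial such that
$P(z)=(z+r)^tQ(z)$ has nonnegative coefficients. Then $Q(1)\ge Q(0)$. The
inequality is strict if $r<1/t$ and $Q$ is not constant.
\end{lemma}

\begin{proof}
We may assume that $d=\deg Q\ge1$. Consider the power series
\[
H(z)=\frac1{(1-z)(1+rz)^t}=\exp\Bigl(\sum_{m\ge1}\frac{1+t(-r)^m}{m}\,z^m\Bigr).
\]
Since $tr^m\le tr\le1$, the exponent has nonnegative coefficients, and hence so
does $H$. If $r<1/t$, all these coefficients are positive.

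The reversed polynomials $Q^*(z)=z^dQ(1/z)$ and $P^*(z)=z^{d+t}P(1/z)$ satisfy
$P^*(z)=(1+rz)^tQ^*(z)$. Thus
\[
\frac{Q^*(z)}{1-z}=P^*(z)H(z).
\]
On the left, the coefficient of $z^{d-1}$ is the sum of the coefficients of
$z^d,\dots,z^1$ in $Q$, which is $Q(1)-Q(0)$. On the right, every coefficient is
nonnegative. If $r<1/t$, every coefficient is positive, because $P^*(0)$ is the
leading coefficient of $P$ and so is positive.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We begin with equal probabilities.

\begin{prop}\label{equal}
Let $0<p\le\frac1{t+1}$ and let $\A\subseteq2^{[n]}$ be $t$-intersecting. Then
$\mu_p(\A)\le p^t$. If $p<\frac1{t+1}$ and $\mu_p(\A)=p^t$, then $\A$ is a
$t$-star.
\end{prop}

\begin{proof}
Put $\alpha=\mu_p(\A)$, which we may assume is positive, and note that
$r=p/(1-p)\le1/t$. By Lemma \ref{root}, $P_{\A}(z)=(z+r)^tQ(z)$ for a real
polynomial $Q$. Using \eqref{values}, Lemma \ref{poly} and $r/(1+r)=p$, we get
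\[
\alpha^2=r^tQ(0)\le r^tQ(1)=\frac{r^t}{(1+r)^t}\,\alpha=p^t\alpha .
\]
Hence $\alpha\le p^t$.

Suppose that $p<\frac1{t+1}$ and $\alpha=p^t$. Then $r<1/t$ and $Q(1)=Q(0)$, so
$Q$ is constant by Lemma \ref{poly}. This means that the indicator $f$ of $\A$
has $\hat f(S)=0$ for $|S|>t$. Each $\chi_i$ is an affine function of the
indicator of $i\in A$, so there are reals $c_T$, vanishing for $|T|>t$, with
$f(A)=\sum_{T\subseteq A}c_T$ for all $A$. Choose an inclusion-minimal $T$ with
$c_T\ne0$. Then $f(T)=c_T\neq0$, so $T\in\A$. As $|T|\le t$ and every member of
$\A$ meets $T$ in at least $t$ elements, we have $|T|=t$ and
$\A\subseteq\mathcal S_T$. Both families have measure $p^t$, so they coincide.
\end{proof}

The passage to unequal probabilities does not use the intersection property.

\begin{lemma}\label{compare}
Let $1>p_1\ge\cdots\ge p_n>0$. Put $p=p_{t+2}$ and
$\lambda=\frac{1-p_{t+1}}{1-p}\in(0,1]$. Every monotone family
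$\A\subseteq2^{[n]}$ satisfies
\[
\frac{\mu_{\bp}(\A)}{p_1\cdots p_t}\le\lambda\,\frac{\mu_p(\A)}{p^t}+1-\lambda .
\]
\end{lemma}

\begin{proof}
For $D\subseteq[t+1]$, let $a_D\in[0,1]$ be the $p$-biased measure, on the
ground set $[t+2,n]$, of
\[
\{B\subseteq[t+2,n]:([t+1]\setminus D)\cup B\in\A\}.
\]
Put $\theta_i=(1-p_i)/p_i$ and $\theta=(1-p)/p$, so that
$\theta_1\le\cdots\le\theta_{t+1}\le\theta$. Raising $p_{t+3},\dots,p_n$ to $p$
cannot decrease the measure of $\A$. Splitting according to the set $D$ of
absent elements of $[t+1]$, we obtain
\[
\frac{\mu_{\bp}(\A)}{p_1\cdots p_t}\le\sum_{D}a_D\,p_{t+1}\prod_{i\in D}\theta_i,
\qquad\qquad
\frac{\mu_p(\A)}{p^t}=\sum_Da_D\,p\,\theta^{|D|}.
\]
We compare the two sums term by term. The definition of $\lambda$ gives
$p_{t+1}\theta_{t+1}=1-p_{t+1}=\lambda p\theta$. So for $D\ne\emptyset$,
\begin{equation}\label{term}
p_{t+1}\prod_{i\in D}\theta_i\le p_{t+1}\theta_{t+1}\,\theta^{|D|-1}=\lambda p\,\theta^{|D|}.
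\end{equation}
For $D=\emptyset$ we have $p_{t+1}=\lambda p+1-\lambda$, and hence
$a_\emptyset p_{t+1}\le\lambda a_\emptyset p+1-\lambda$. Adding this to the
inequalities \eqref{term}, weighted by $a_D$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p$ and $\lambda$ be as in Lemma \ref{compare}. Applying that lemma and
Proposition \ref{equal} to $\langle\A\rangle$ yields
\begin{equation}\label{chain}
\frac{\mu_{\bp}(\A)}{p_1\cdots p_t}
\le\frac{\mu_{\bp}(\langle\A\rangle)}{p_1\cdots p_t}
\le\lambda\,\frac{\mu_p(\langle\A\rangle)}{p^t}+1-\lambda\le1 .
\end{equation}
If equality holds throughout, then $\A=\langle\A\rangle$ and, since $\lambda>0$,
also $\mu_p(\A)=p^t$. For $p<\frac1{t+1}$, Proposition \ref{equal} then shows
that $\A$ is a $t$-star $\mathcal S_T$. Finally, $\mathcal S_T$ attains the bound
exactly when $\prod_{i\in T}p_i=\prod_{i=1}^tp_i$.
\end{proof}

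\section{Concluding Remarks}\label{remarks}

The threshold $\frac1{t+1}$ enters the proof at a single point: it is the
condition for the linear coefficient $1-tr$ of $\log H$ to be nonnegative. As
noted in \cite{WF}, it cannot be raised. If $p_1=\cdots=p_{t+1}=x$, then the
$t$-intersecting family $\mathcal F=\{A\subseteq[n]:|A\cap[t+2]|\ge t+1\}$ has
\[
\mu_{\bp}(\mathcal F)=x^t+x^t(1-x)\bigl((t+1)p_{t+2}-1\bigr).
\]

The proof also gives some information about equality at the threshold. Suppose
that $p_{t+2}=\frac1{t+1}$ and $p_t>p_{t+1}$. Then \eqref{term} is strict whenever
$D$ meets $[t]$, so equality in \eqref{chain} forces $a_D=0$ for all such $D$.
Every member of an extremal family therefore contains $[t]$, and
$\mathcal S_{[t]}$ is the only extremal family. For $t=1$ and $p_3\le\frac12$, it
follows that all extremal families are stars unless $p_1=p_2$ and $p_3=\frac12$.
In that remaining case, $\mathcal F$ is extremal as well.

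\end{document}
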